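\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\divi}{div}

\title[A short proof of the log canonical foliated MMP]{A short proof of the log canonical minimal model program for corank one foliations on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

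\begin{document}

\begin{abstract}
Let $(X,\F,\Delta)$ be a rank two log canonical foliated triple on a projective threefold, with $(X,B)$ klt for some $0\le B\le\Delta$. Chaudhuri and Mascharak proved that the $(K_\F+\Delta)$-MMP can be run and always terminates. We give a shorter proof. Using one run of the F-dlt MMP, we show that every $(K_\F+\Delta)$-negative extremal ray is negative for some klt pair $(X,\Theta)$. The contraction theorem and the existence of flips then follow from their classical counterparts. We also make precise the sense in which the final Mori fiber space is tangent to the foliation.
\end{abstract}

\maketitle

\section{Introduction}

A projective klt pair $(X,\Theta)$ can be simplified one extremal ray at a time. Every $(K_X+\Theta)$-negative extremal ray can be contracted, and if the contraction is small it can be flipped \cite{KM98,BCHM}. The minimal model program (MMP) repeats these operations. It is expected to stop either at a model with nef log canonical divisor or at a Mori fiber space.

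One can ask for the same program with the canonical divisor $K_\F$ of a foliation in place of $K_X$. On surfaces it is due to McQuillan \cite{McQ} and Brunella \cite{Bru}. For corank one foliations on threefolds with F-dlt singularities it was established by Spicer \cite{Spi20}, Cascini--Spicer \cite{CS21} and Spicer--Svaldi \cite{SS22}. The F-dlt condition excludes dicritical singularities, and with them examples as basic as a pencil of planes in $\PP^3$. Chaudhuri and Mascharak extended the program to log canonical (lc) singularities. The purpose of this note is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{main}
Let $(X,\F,\Delta)/U$ be a projective lc foliated triple with $\dim X=3$ and $\operatorname{rank}\F=2$. Suppose that $(X,B)$ is klt for some $0\le B\le\Delta$. Then a $(K_\F+\Delta)$-MMP over $U$ can be run, with any choice of negative extremal ray at each step, and it stops after finitely many steps. Its last triple $(X_n,\F_n,\Delta_n)$ is lc, and the following hold.
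\begin{enumerate}
\item If $K_\F+\Delta$ is pseudoeffective over $U$, then $K_{\F_n}+\Delta_n$ is nef over $U$.
\item Otherwise there is a contraction $f:X_n\to Z$ over $U$ with $\dim Z<3$ such that $-(K_{\F_n}+\Delta_n)$ is $f$-ample. Its fibers are tangent to $\F_n$, in the sense that a general point of $X_n$ lies on a rational curve which is contracted by $f$ and tangent to $\F_n$. If $\dim Z=2$, the general fiber is such a curve and $\F_n$ descends to $Z$.
\end{enumerate}
\end{theorem}

In \cite{CM}, part (2) says without further comment that the fibers are tangent to $\F_n$. We have spelled out the meaning because the literal reading is false: in Example \ref{example} the fibers are surfaces and none of them is invariant. Apart from this, the hypotheses and conclusions are those of \cite{CM}. In particular, $X$ need not be $\QQ$-factorial.

Our proof rests on the following statement, which we prove before knowing that the ray can be contracted.

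\begin{theorem}\label{key}
Let $(X,\F,\Delta)$ and $B$ be as in Theorem \ref{main}, and let $R$ be a $(K_\F+\Delta)$-negative extremal ray of $\NE(X)$. Then there is a divisor $\Theta\ge B$ such that $(X,\Theta)$ is klt and $(K_X+\Theta)\cdot R<0$.
\end{theorem}

Thus every step of the foliated MMP is a step of a classical klt MMP. The idea is as follows. The hard case is $(K_X+B)\cdot R>0$. Then $-(K_X+B)$ is a positive multiple of $K_\F+\Delta$, up to a divisor which is trivial on $R$. Let $L$ be a supporting divisor of $R$. On an F-dlt modification, the $L$-trivial steps of the foliated MMP therefore form an \emph{anticanonical} MMP. An anticanonical MMP can in general destroy klt singularities, but this one does not, because the foliation stays F-dlt. At its end the transform of $mL-(K_X+B)$ is nef and big for large $m$. A suitable effective representative, carried back to $X$, gives $\Theta$.

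We now compare this with earlier proofs. The contraction theorem of \cite{CM} follows a method of Cascini and Spicer \cite[Theorem 3.2]{CS23}. After a foliated MMP on an F-dlt modification, it runs a second MMP for an adjoint divisor of the type $K_\F+sK_X$. It then studies restricted and augmented base loci to see that all extracted divisors have been contracted again. Semiampleness of the supporting divisor and descent of line bundles are proved separately, and flips are constructed with two further MMPs. Related strategies are used for algebraically integrable foliations in \cite{LMX,CHL24}. The recent MMP for corank one adjoint foliated structures \cite{MV} takes \cite{CM} as an input.

In our argument the extracted divisors are allowed to survive. The adjoint MMP and the base loci are then unnecessary, and so are the separate arguments for semiampleness, descent and flips. We quote only the F-dlt theory and the classical MMP, both of which \cite{CM} also uses. No result of \cite{CM} is used.

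Several ingredients have precedents. The $L$-trivial MMP on an F-dlt modification comes from \cite{CS23,CM}, and our use of the length of extremal rays is standard; compare \cite[Lemma 4.4]{BZ}. Carrying a boundary back from an anticanonical model is a familiar device in the study of Fano type varieties and complements \cite{CG}, \cite[6.1]{Bir19}. The closest work is that of Chaudhuri and Liu \cite{CL}. Their Theorem C uses this device to show that certain given birational contractions are of Fano type, with the MMP of \cite{CM} as an input. They also deduce the algebraically integrable analogue of Theorem \ref{key} from the results of \cite{LMX,CHL25}. Our contribution is to obtain the klt boundary first, from the F-dlt theory alone, and to deduce the lc MMP from it. For the cone theorem and for termination we pass to an F-dlt modification in the usual way, as \cite{CM} does.

\section{Preliminaries}

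We work over $\mathbb C$ and follow the conventions of \cite{KM98}. Varieties are projective, including the base $U$, as in \cite{CM}. Divisors have real coefficients unless they are said to be Cartier. Canonical divisors on birational models are always chosen compatibly. A pair whose boundary need not be effective is \emph{sub-klt} if all its discrepancies are greater than $-1$.

\begin{definition}[Foliations]
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\F\subseteq T_X$ closed under the Lie bracket. Its canonical divisor is given by $\mathcal O_X(-K_\F)\cong\det\F$. A foliation of corank one is the kernel of a rational $1$-form $\omega$, and
\begin{equation}\label{conormal}
K_X-K_\F\sim\divi(\omega),
\end{equation}
where $\divi(\omega)$ is the divisor of zeros and poles of $\omega$. A subvariety which meets the locus where $X$ and $\F$ are smooth is \emph{tangent} to $\F$ if its general tangent space lies in $\F$. A prime divisor tangent to $\F$ is called \emph{invariant}. For a prime divisor $E$ on a birational model of $X$, put $\epsilon(E)=0$ if $E$ is invariant for the induced foliation, and $\epsilon(E)=1$ if not.
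\end{definition}

\begin{definition}[Singularities]
A \emph{foliated triple} $(X,\F,\Delta)$ consists of a foliation $\F$ on $X$ and a divisor $\Delta\ge0$ with $K_\F+\Delta$ $\RR$-Cartier. From now on, $\dim X=3$ and $\operatorname{rank}\F=2$. The triple is \emph{lc} if $a(E,\F,\Delta)\ge-\epsilon(E)$ for every prime divisor $E$ on or over $X$. It is \emph{F-dlt} if the components of $\Delta$ are non-invariant with coefficients at most $1$, and some foliated log resolution extracts only divisors with $a(E,\F,\Delta)>-\epsilon(E)$ \cite[Definition 3.6]{CS21}. By a \emph{dlt triple} we mean an F-dlt triple on a $\QQ$-factorial threefold. Decreasing the boundary of a dlt triple gives a dlt triple, by the same resolution.
\end{definition}

Let $\phi:Y\dashrightarrow Y'$ be a birational contraction, and let $M$ and $M'=\phi_*M$ be $\RR$-Cartier. Let $p:W\to Y$ and $q:W\to Y'$ be a common resolution. The divisor $p^*M-q^*M'$ is $q$-exceptional, and we write $M\succeq M'$ if it is effective. This relation is transitive. If $M\succeq M'$ and $\phi$ is a map over $U$, then $M$ is pseudoeffective over $U$ if and only if $M'$ is.

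The \emph{negativity lemma} \cite[Lemma 3.39]{KM98} says that if $-E$ is $q$-nef and $q_*E\ge0$, then $E\ge0$. Applied to $\pm(p^*M-q^*M')$, it gives the following.

\begin{lemma}\label{neg}
Suppose that $\phi$ is a map over $Z$. If $-M$ is nef over $Z$, then $M\succeq M'$. If $M\equiv_Z0$, then $p^*M=q^*M'$. \qed
\end{lemma}

\begin{definition}[Steps of the MMP]
Let $f:X\to Z$ be a birational morphism. A birational contraction $X\dashrightarrow X^+$ over $Z$ is the \emph{log canonical model} of $D$ over $Z$ if the pushforward $D^+$ of $D$ is ample over $Z$ and $D\succeq D^+$.

In a step of the $D$-MMP over $U$, one chooses a $D$-negative extremal ray of $\NE(X/U)$ and takes its contraction $f:X\to Z$. If $\dim Z<\dim X$, we say that the ray is of \emph{fiber type}, and the MMP stops. Otherwise $X$ is replaced by the log canonical model of $D$ over $Z$. This is the MMP of \cite[Section 6]{CM}.
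\end{definition}

\begin{remark}\label{face}
Let $H$ be the pullback to $X$ of an ample divisor on $U$. If $M$ is ample over $U$, then $M+kH$ is ample for $k\gg0$, so $M$ is nonnegative on $\NE(X)\cap H^\perp$. By duality, $\NE(X/U)=\NE(X)\cap H^\perp$, which is a face of $\NE(X)$. Hence an extremal ray of $\NE(X/U)$ is an extremal ray of $\NE(X)$, and its contraction is a morphism over $U$ by the rigidity lemma. So it is enough to study extremal rays of $\NE(X)$.
\end{remark}

We now state the results that we quote. The first three are the F-dlt theory.

\begin{theorem}[The F-dlt MMP]\label{dltmmp}
Let $(Y,\G,\Delta_Y)$ be a dlt triple, and let $R$ be a $(K_\G+\Delta_Y)$-negative extremal ray of $\NE(Y)$.
\begin{enumerate}
\item $R$ is spanned by a curve $C$ with $-(K_\G+\Delta_Y)\cdot C\le6$.
\item The contraction $g:Y\to S$ of $R$ exists. If $g$ is birational, then it is divisorial or it has a flip, and the result is again a dlt triple.
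\item If $\dim S<3$, then $\G$ is the pullback of a corank one foliation on $S$.
\item There is no infinite sequence of such divisorial contractions and flips.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem 1.1]{Spi20} and \cite[Section 3]{CS21}. For (2)--(4) see \cite[Section 8]{Spi20}, \cite[Lemma 3.11, Theorems 6.4 and 6.7]{CS21} and \cite[Theorem 2.1, Corollary 2.3]{SS22}. The reason for (3) is recalled in Remark \ref{why}. By Remark \ref{face}, this MMP can be run over any base.

\begin{theorem}[{F-dlt modifications, \cite[Theorem 8.1]{CS21}}]\label{dltmod}
Let $(X,\F,\Delta)$ be lc. There is a birational morphism $\pi:Y\to X$ such that $(Y,\G,\Delta_Y)$ is a dlt triple and $K_\G+\Delta_Y=\pi^*(K_\F+\Delta)$. Here $\G=\pi^{-1}\F$ and $\Delta_Y=\pi_*^{-1}\Delta+\sum\epsilon(E)E$, the sum being over the $\pi$-exceptional prime divisors.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.16 and Theorem 11.3]{CS21}}]\label{dltklt}
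Let $(Y,\G,\Delta_Y)$ be a dlt triple with $\lfloor\Delta_Y\rfloor=0$, and let $T$ be a reduced divisor with invariant components. Then $(Y,\Delta_Y+(1-\delta)T)$ is klt for $0<\delta\le1$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.1]{Fuj11}, \cite[Theorem 1.2]{BCHM}}]\label{classical}
Let $(X,\Theta)$ be a klt pair, and let $R$ be a $(K_X+\Theta)$-negative extremal ray of $\NE(X)$. Then the contraction $f:X\to Z$ of $R$ exists, and every line bundle of degree zero on $R$ is a pullback from $Z$. If $f$ is birational, then $K_X+\Theta$ has a log canonical model $X^+$ over $Z$, and $(X^+,\Theta^+)$ is klt.
\end{theorem}

\section{Cone theorem}

We need only the following form of the cone theorem. Recall that a closed convex cone containing no line is the sum of its extremal rays.

\begin{lemma}\label{cone}
Let $(X,\F,\Delta)$ be lc, and let $R$ be a $(K_\F+\Delta)$-negative extremal ray of $\NE(X)$. Then $R$ is spanned by a curve. Moreover, there is a nef Cartier divisor $L$ with $L\cdot R=0$ and the following property. If $M$ is $\RR$-Cartier and $M\cdot R\ge0$ (resp.\ $M\cdot R>0$), then $M+mL$ is nef (resp.\ ample) for all $m\gg0$.
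\end{lemma}

\begin{proof}
Put $D=K_\F+\Delta$ and choose an ample $\QQ$-divisor $A$ with $(D+A)\cdot R<0$. Up to numerical equivalence, there are only finitely many curves $C_1,\dots,C_r$ on $X$ of $A$-degree at most $6$. We claim that
\begin{equation}\label{conedec}
\NE(X)=\NE(X)_{D+A\ge0}+\sum_{j=1}^r\RR_{\ge0}[C_j].
\end{equation}
The right hand side is closed, being a finite sum of closed subcones of $\NE(X)$. Let $\pi:Y\to X$ be an F-dlt modification. Every curve on $X$ is the image of a curve on $Y$. So it suffices to show that $\pi_*R'$ lies in the right hand side for every extremal ray $R'$ of $\NE(Y)$. We may assume $(D+A)\cdot\pi_*R'<0$. Then $R'$ is $\pi^*D$-negative, so by Theorem \ref{dltmmp}(1) it is spanned by a curve $C$ with
\[
A\cdot\pi_*C<-D\cdot\pi_*C\le6 .
\]
This proves \eqref{conedec}.

Since $R$ is extremal, it is one of the rays $\RR_{\ge0}[C_j]$. Let $V$ be the sum of the terms of \eqref{conedec} other than $R$. Then $V$ is closed, $\NE(X)=V+R$, and $V\cap R=\{0\}$ by extremality. The compact convex set $V_1=\{v\in V\mid A\cdot v=1\}$ is therefore disjoint from the line spanned by $R$. Hence some class in $R^\perp$ is positive on $V_1$. This is an open condition and $R^\perp$ is a rational subspace, so we may take the class of a Cartier divisor $L$. (If $V_1$ is empty, take $L=0$.) For any $M$, the divisor $M+mL$ is positive on $V_1$ for $m\gg0$. The lemma now follows from Kleiman's criterion.
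\end{proof}

\section{Contraction theorem}

We first record what the F-dlt condition says about ordinary pairs.

\begin{lemma}\label{compare}
Let $(Y,\G,\Delta_Y)$ be a dlt triple. Let $B_Y$ be a divisor, not necessarily effective, with all coefficients less than $1$. Suppose that $B_Y\le\Delta_Y+T$ for a reduced divisor $T$ with invariant components. Then:
\begin{enumerate}
\item $(Y,B_Y)$ is sub-klt;
\item $(K_Y+B_Y)\cdot R'<0$ for every $(K_\G+\Delta_Y)$-negative extremal ray $R'$ of fiber type.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\delta>0$ we have $B_Y\le(\Delta_Y-\delta\lfloor\Delta_Y\rfloor)+(1-\delta)T$. So (1) follows from Lemma \ref{dltklt}.

For (2), let $g:Y\to S$ be the contraction of $R'$. By Theorem \ref{dltmmp}(3), $\G$ is the kernel of $g^*\omega$ for a rational $1$-form $\omega$ on $S$. If a prime divisor $E$ dominates $S$, then $g|_E$ is generically smooth. Hence $g^*\omega$ is regular at a general point of $E$, and its restriction to $E$ is nonzero. It follows that no component of $\divi(g^*\omega)$ or of $T$ dominates $S$. Let $C$ be a curve contracted by $g$ through a general point of $Y$. By \eqref{conormal},
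\[
(K_Y+B_Y)\cdot C\le(K_Y+\Delta_Y+T)\cdot C=(K_\G+\Delta_Y)\cdot C<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $D=K_\F+\Delta$. If $(K_X+B)\cdot R<0$, take $\Theta=B$. Otherwise there is a real number $c\ge0$ such that
\[
P:=K_X+B+cD
\]
satisfies $P\cdot R=0$. Let $L$ be given by Lemma \ref{cone}. After replacing $L$ by a multiple, we may assume that
\[
L+P\ \text{ and }\ L-P\ \text{ are nef},\qquad L-D\ \text{ is ample}.
\]

\smallskip
\noindent\textbf{Step 1:} \emph{We run the $L$-trivial F-dlt MMP.}
\smallskip

Let $\pi:(Y_0,\G_0,\Delta_{Y_0})\to(X,\F,\Delta)$ be an F-dlt modification. We construct steps $Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ of its MMP. For an $\RR$-Cartier divisor $M$ on $X$, let $M_i$ be the pushforward of $\pi^*M$ to $Y_i$. Thus $D_i=K_{\G_i}+\Delta_{Y_i}$. If $Y_i$ has a $D_i$-negative extremal ray $R_i$ with $L_i\cdot R_i=0$ which is not of fiber type, let $Y_i\dashrightarrow Y_{i+1}$ be its divisorial contraction or flip. By Theorem \ref{dltmmp}, this process stops at a dlt triple $(Y,\G,\Delta_Y)$ with no such ray. We write $M'$ for the pushforward of $\pi^*M$ to $Y$.

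Let $p:W\to X$ and $q:W\to Y$ be a common resolution which dominates every $Y_i$. We claim that
\begin{equation}\label{crepant}
p^*L=q^*L',\qquad p^*P=q^*P',\qquad p^*D\ge q^*D'.
\end{equation}
The inequality follows from Lemma \ref{neg}. For the equalities, suppose that $L_i$ and $P_i$ pull back to $p^*L$ and $p^*P$, as is the case for $i=0$. Then $L_i+P_i$ and $L_i-P_i$ are nef, so $L_i\cdot R_i=0$ forces $P_i\cdot R_i=0$. By Lemma \ref{neg}, $L_{i+1}$ and $P_{i+1}$ also pull back to $p^*L$ and $p^*P$. This proves \eqref{crepant}. In particular, $L'$ and $L'\pm P'$ are nef.

Write $K_{Y_0}+B_{Y_0}=\pi^*(K_X+B)$, and let $T_0$ be the sum of the invariant $\pi$-exceptional prime divisors. The coefficients of $B_{Y_0}$ are less than $1$, since $(X,B)$ is klt. Also $B_{Y_0}\le\Delta_{Y_0}+T_0$, since $B\le\Delta$ and every $\pi$-exceptional prime divisor has coefficient $1$ on the right. Both properties are preserved by pushforward. So Lemma \ref{compare} applies to the pushforward $B_Y$ of $B_{Y_0}$, and $(K_X+B)'=K_Y+B_Y$.

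\smallskip
\noindent\textbf{Step 2:} \emph{Let $k$ be a positive integer such that $kL'$ is Cartier. Then $D'+6kL'$ is nef and $L$ is big.}
\smallskip

Let $R'$ be a $D'$-negative extremal ray of $\NE(Y)$. Suppose that $L'\cdot R'=0$. Then $R'$ is of fiber type by the choice of $Y$, and $P'\cdot R'=0$ because $L'\pm P'$ are nef. This gives
\[
(K_Y+B_Y)\cdot R'=-c\,D'\cdot R'\ge0,
\]
contrary to Lemma \ref{compare}(2). Hence $L'\cdot R'>0$. By Theorem \ref{dltmmp}(1), $R'$ is spanned by a curve $C$ with $D'\cdot C\ge-6$, and $kL'\cdot C\ge1$. So $D'+6kL'$ is nonnegative on $R'$. It is nonnegative on the remaining extremal rays because $L'$ is nef. Therefore it is nef.

By \eqref{crepant}, $D+6kL$ is pseudoeffective. Since $L-D$ is ample, the sum $(6k+1)L$ is big. Then $L'$ is big as well.

\smallskip
\noindent\textbf{Step 3:} \emph{We construct $\Theta$.}
\smallskip

Put $m=6kc+2$ and
\[
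N:=mL-(K_X+B)=c\,(D+6kL)+(L-P)+L.
\]
By Steps 1 and 2, the last expression shows that $N'$ is nef and big and that $p^*N\ge q^*N'$.

Write $N'\sim_\RR A_Y+G_Y$ with $A_Y$ ample and $G_Y\ge0$. By Lemma \ref{compare}(1), $(Y,B_Y+\delta G_Y)$ is sub-klt for small $\delta>0$. Add to $\delta G_Y$ a general effective representative of the ample divisor $(1-\delta)N'+\delta A_Y$. We obtain a divisor
\[
\Gamma'=N'+\sum_j r_j\divi_Y(\varphi_j)\ge0
\]
such that $(Y,B_Y+\Gamma')$ is sub-klt. Here $r_j\in\RR$ and the $\varphi_j$ are rational functions. With the same numbers and functions, define an $\RR$-Cartier divisor on $X$ by
\[
\Gamma:=N+\sum_j r_j\divi_X(\varphi_j).
\]
Then $p^*\Gamma-q^*\Gamma'=p^*N-q^*N'\ge0$, so $\Gamma\ge0$. Moreover, $p^*L=q^*L'$ gives
\[
p^*(K_X+B+\Gamma)=m\,p^*L+\sum_j r_j\divi_W(\varphi_j)=q^*(K_Y+B_Y+\Gamma').
\]
Hence $(X,B+\Gamma)$ is klt and $(K_X+B+\Gamma)\cdot R=mL\cdot R=0$.

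Finally, as $L$ is big, we can write $L\sim_\QQ A+G$ with $A$ ample and $G\ge0$. Then $G\cdot R<0$. For small $\eta>0$, the divisor $\Theta=B+\Gamma+\eta G$ has the required properties.
\end{proof}

\begin{corollary}\label{contraction}
In the setting of Theorem \ref{key}, the contraction $f:X\to Z$ of $R$ exists, and $-(K_\F+\Delta)$ is $f$-ample. If $M$ is $\RR$-Cartier and $M\cdot R=0$, then $M\sim_\RR f^*M_Z$ for an $\RR$-Cartier divisor $M_Z$ on $Z$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{classical} to $(X,\Theta)$. For the last assertion, note that $R$ is spanned by a curve. So $M$ is a real linear combination of Cartier divisors of degree zero on $R$.
\end{proof}

\section{Existence of flips}

\begin{theorem}\label{flips}
In the setting of Corollary \ref{contraction}, suppose that $f$ is birational. Then $K_\F+\Delta$ has a log canonical model $X^+$ over $Z$. The induced triple $(X^+,\F^+,\Delta^+)$ is lc. The pushforward $B^+$ of $B$ satisfies $0\le B^+\le\Delta^+$, and $(X^+,B^+)$ is klt.
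\end{theorem}

\begin{proof}
Let $\Theta$ be given by Theorem \ref{key}, and let $X^+$ be the log canonical model of $K_X+\Theta$ over $Z$. By Corollary \ref{contraction}, there are real numbers $a>0$ and $b$ with
\[
K_\F+\Delta\sim_{\RR,Z}a(K_X+\Theta),\qquad K_X+B\sim_{\RR,Z}b(K_X+\Theta).
\]
These relations push forward to $X^+$. Hence $K_{\F^+}+\Delta^+$ and $K_{X^+}+B^+$ are $\RR$-Cartier, and the first is ample over $Z$. By Lemma \ref{neg}, $K_\F+\Delta\succeq K_{\F^+}+\Delta^+$. So $X^+$ is the required model. Foliated discrepancies do not decrease, so the new triple is lc. Clearly $0\le B^+\le\Delta^+$. Finally, $(X^+,B^+)$ is klt because $B^+\le\Theta^+$ and $(X^+,\Theta^+)$ is klt.
\end{proof}

\section{Running the MMP}\label{running}

Let $(X,\F,\Delta)/U$ and $B$ be as in Theorem \ref{main}. If $K_\F+\Delta$ is not nef over $U$, it is negative on some extremal ray of $\NE(X/U)$. By Remark \ref{face} and Corollary \ref{contraction}, any such ray can be contracted over $U$. If the contraction is birational, Theorem \ref{flips} gives a new triple satisfying the same hypotheses, and we can continue. When $X$ is $\QQ$-factorial, the step is a divisorial contraction or a flip of the klt pair $(X,\Theta)$, so $X^+$ is $\QQ$-factorial too. It remains to describe the contractions of fiber type.

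\begin{proposition}\label{mfs}
In the setting of Corollary \ref{contraction}, suppose that $\dim Z<3$. Then a general point of $X$ lies on a rational curve which is contracted by $f$ and tangent to $\F$. If $\dim Z=2$, the general fiber of $f$ is such a curve and $\F$ is the pullback of a foliation on $Z$.
\end{proposition}

\begin{proof}
Take an F-dlt modification of $(X,\F,\Delta)$ and run its MMP over $Z$. Since $K_\F+\Delta$ is not pseudoeffective over $Z$, this ends with a dlt triple $(Y,\G,\Delta_Y)$ and a contraction $g:Y\to S$ of fiber type over $Z$. By Lemma \ref{compare} with $B_Y=0$, the divisor $-K_Y$ is $g$-ample. So the general fiber of $g$ is covered by rational curves \cite{MM}. These curves are tangent to $\G$ by Theorem \ref{dltmmp}(3), and their strict transforms on $X$ are the required curves. If $\dim Z=2$, the general fiber of $f$ is an irreducible curve and $S\to Z$ is birational. The last assertion follows.
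\end{proof}

When $\dim Z=1$, the fibers need not be invariant.

\begin{example}\label{example}
Let $E$ be an elliptic curve and $X=\PP^2\times E$. Let $\F$ be the pullback of the pencil of lines through a point $o\in\PP^2$, and take $\Delta=B=0$. Then $\mathcal O_X(K_\F)\cong\mathrm{pr}_1^*\mathcal O_{\PP^2}(-1)$. Let $\pi$ be the blow-up of $\{o\}\times E$, with exceptional divisor $F$. The foliation $\G=\pi^{-1}\F$ is given by a smooth morphism to $\PP^1$, the divisor $F$ is transverse to every leaf, and $K_\G+F=\pi^*K_\F$. Hence $\F$ is lc.

The only $K_\F$-negative extremal ray is spanned by a line in $\PP^2\times\{e\}$. Its contraction $\mathrm{pr}_2:X\to E$ is the only nontrivial contraction of $X$ for which $-K_\F$ is relatively ample. No fiber of $\mathrm{pr}_2$ is invariant, because $\F$ contains $\mathrm{pr}_2^*T_E$. Each fiber is covered by the lines through $o$, which are tangent to $\F$.
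\end{example}

\begin{remark}\label{why}
The foliation in the example is dicritical. For the reader's convenience, we recall why this behavior does not occur for the contraction $g:Y\to S$ in Theorem \ref{dltmmp}(3). By bend and break \cite[Corollary 2.28]{Spi20}, a general point of $Y$ lies on a curve tangent to $\G$ with class in $R$. Let $h:Y\dashrightarrow V$ define the algebraic part of $\G$ \cite{LPT}. That is, $\G$ is the pullback of a corank one foliation on $V$ which has no tangent algebraic curve through a very general point. Let $\mu:W\to Y$ resolve $h$. Since $\G$ is non-dicritical \cite[Theorem 11.3]{CS21}, the fibers of $\mu$ are tangent to the foliation. So those which are not contracted by $h\circ\mu$ miss a very general fiber of $h\circ\mu$. A very general fiber of $h$ therefore avoids the indeterminacy locus. It contains a curve with class in $R$, and it is disjoint from the pullback $H$ of a general very ample divisor on $V$. Thus $H\cdot R=0$, so $H$ does not dominate $S$, and $h$ factors through $g$.
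\end{remark}

\section{Termination}

\begin{theorem}\label{termination}
In the setting of Theorem \ref{main}, there is no infinite sequence of steps of the $(K_\F+\Delta)$-MMP.
\end{theorem}

\begin{proof}
Put $D=K_\F+\Delta$. Call a dlt triple $(Y,\G,\Delta_Y)$ a \emph{dlt model} of $X$ if there is a birational morphism $\pi:Y\to X$ with $\G=\pi^{-1}\F$ and $K_\G+\Delta_Y=\pi^*D$. One exists by Theorem \ref{dltmod}. Let $X\to Z\leftarrow X^+$ be a birational step of the MMP. By Theorem \ref{dltmmp}(4), it suffices to join any dlt model $Y$ of $X$ to a dlt model of $X^+$ by a nonempty sequence of steps of the F-dlt MMP.

Run the $\pi^*D$-MMP over $Z$. It has at least one step, as $\pi^*D$ is not nef over $Z$. Since $Y\to Z$ is birational, it ends with a dlt triple on a threefold $Y'$ whose log canonical divisor $D'$ is nef over $Z$. Let $p:W\to X$, $q:W\to Y'$ and $r:W\to X^+$ be a common resolution. Then
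\[
p^*D=q^*D'+E=r^*D^++F,
\]
where $E\ge0$ is $q$-exceptional and $F\ge0$ is $r$-exceptional. The divisor $E-F=r^*D^+-q^*D'$ is $q$-nef, and $q_*(F-E)\ge0$. So $F\ge E$ by the negativity lemma. By symmetry $E\ge F$, and therefore $q^*D'=r^*D^+$.

As $D^+$ is ample over $Z$, every curve contracted by $q$ is contracted by $r$. By the rigidity lemma, $Y'\dashrightarrow X^+$ is a morphism, and $D'$ is the pullback of $D^+$. Thus $Y'$ is a dlt model of $X^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{running}, the MMP can be run with any choice of rays, and all its triples are lc. By Theorem \ref{termination}, it stops at some $(X_n,\F_n,\Delta_n)$. Either $K_{\F_n}+\Delta_n$ is nef over $U$, or we have reached a contraction $f:X_n\to Z$ of fiber type over $U$. In the second case $f$ has the properties listed in (2), by Corollary \ref{contraction} and Proposition \ref{mfs}. The divisor $K_{\F_n}+\Delta_n$ is pseudoeffective over $U$ in the first case and not in the second. Since $K_\F+\Delta\succeq K_{\F_n}+\Delta_n$, the same is true of $K_\F+\Delta$.
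\end{proof}

\begin{thebibliography}{CHL+25}

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[Bru15]{Bru} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[CG13]{CG} P.~Cascini and Y.~Gongyo, \emph{On the anti-canonical ring and varieties of Fano type}, arXiv:1306.4689.

\bibitem[CHL+24]{CHL24} P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi and L.~Xie, \emph{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.

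\bibitem[CHL+25]{CHL25} P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi and L.~Xie, \emph{On finite generation and boundedness of adjoint foliated structures}, arXiv:2504.10737.

\bibitem[CS21]{CS21} P.~Cascini and C.~Spicer, \emph{MMP for co-rank one foliations on threefolds}, Invent. Math. \textbf{225} (2021), 603--690.

\bibitem[CS23]{CS23} P.~Cascini and C.~Spicer, \emph{MMP for algebraically integrable foliations}, arXiv:2303.07528.

\bibitem[CL26]{CL} P.~Chaudhuri and Y.~Liu, \emph{On the existence of flops for algebraically integrable foliations}, arXiv:2612.14515.

\bibitem[CM24]{CM} P.~Chaudhuri and R.~Mascharak, \emph{Log canonical minimal model program for corank one foliations on threefolds}, arXiv:2410.05178.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

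\bibitem[LMX24]{LMX} J.~Liu, F.~Meng and L.~Xie, \emph{Minimal model program for algebraically integrable foliations on klt varieties}, arXiv:2404.01559.

\bibitem[LPT18]{LPT} F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

\bibitem[MV26]{MV} R.~Mascharak and S.~Vassiliadis, \emph{Minimal model program for co-rank one adjoint foliated structures on threefolds}, arXiv:2612.14736.

\bibitem[McQ08]{McQ} M.~McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008), 877--1012.

\bibitem[MM86]{MM} Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. (2) \textbf{124} (1986), 65--69.

\bibitem[Spi20]{Spi20} C.~Spicer, \emph{Higher-dimensional foliated Mori theory}, Compos. Math. \textbf{156} (2020), 1--38.

\bibitem[SS22]{SS22} C.~Spicer and R.~Svaldi, \emph{Local and global applications of the Minimal Model Program for co-rank 1 foliations on threefolds}, J. Eur. Math. Soc. \textbf{24} (2022), 3969--4025.

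\end{thebibliography}

\end{document}
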